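\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\OGW}{\Omega_\text{GW}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Optimal Bounds on Primordial Gravitational Wave Signals\\ in Scalar-Tensor Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalar-tensor theories can make the Universe expand much faster than in general relativity (GR) before big bang nucleosynthesis, and this has been reported to enhance the primordial gravitational wave (PGW) spectrum by the square of the conformal factor.
Here we bound the exact solution of the tensor equation for all coupling functions at once.
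For any number of massless scalars starting at rest, the frequency-averaged spectrum lies between two limits set by the extreme values of $(\rho-p)\,a^4$ in the standard model plasma, and both limits are optimal.
Without averaging, the spectrum stays between $0.73$ and $4.3$ times the high-frequency plateau of GR, which excludes the reported enhancements of $50$ to $6000$.
The conformal factor instead displaces the thermal steps of the spectrum in frequency.
We also bound the larger signals that potentials, initial velocities and disformal couplings can produce.
The derivation rests on two results of wider use: a comparison principle for PGW spectra, and an explicit error bound for the horizon-crossing formula.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The expansion of the Universe before big bang nucleosynthesis (BBN) is only weakly constrained by observations~\cite{Allahverdi}.
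Primordial gravitational waves (PGW) from inflation give access to this period, since the present amplitude of each mode depends on the expansion rate when it reentered the horizon~\cite{Watanabe,Boyle}.
In the standard model (SM), the resulting spectrum is nearly flat, with small steps at the electroweak and QCD crossovers~\cite{Saikawa}.

Scalar-tensor (ST) theories~\cite{DEF} are among the simplest ways of changing this history.
Matter couples to a metric rescaled by a conformal factor $A_C(\phi)$, and the scalar is set in motion whenever a SM species becomes nonrelativistic, so that general relativity (GR) can be recovered by the time of BBN~\cite{DN,Coc}.
At earlier times the Hubble rate seen by matter exceeds the standard one by a factor of order $A_C$, which affects the dark matter abundance~\cite{Catena}.

Bernal, Ghoshal, Hajkarim and Lambiase~\cite{Bernal} inserted this Hubble rate in the usual horizon-crossing formula.
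For $A_C=e^{\beta\phi^2/2}$ and a massless field initially at rest, they found that the high-frequency PGW spectrum is multiplied by the initial value of $A_C^2$, equal to $55$ and $148$ in their benchmarks.
Chowdhury, Tasinato and Zavala~\cite{CTZ} applied the same formula to other conformal couplings, with $A_C^2$ up to $6\times10^3$, and to disformal ones.
These studies keep the GR form of the tensor equation.
It is known, however, that a varying Planck mass adds a friction term to that equation~\cite{Pettorino}, and that the relic spectrum is the same in conformally related frames~\cite{GiovanniniFrame}.
While the scalar is frozen, these facts already remove the factor $A_C^2$.
They do not determine what happens once it moves.
It then draws energy from the plasma, it may oscillate and drive the tensor modes, and it may halt the cooling of the Universe altogether~\cite{Erickcek}.

In this article we determine how large the PGW signal can be when all these effects are included.
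For massless scalars starting at rest, we obtain two-sided bounds that do not depend on the coupling function or on the number of fields, Eqs.~\eqref{eq:mainav} and~\eqref{eq:mainpt}.
We show that the frequency-averaged bounds are optimal by constructing theories that approach them.
We also identify the signal that remains, which is a shift of the SM steps in frequency, Eq.~\eqref{eq:shift}.
To our knowledge, no bounds of this kind were available.

Our tools come from one-dimensional scattering theory~\cite{Chadan}.
Jost functions have been used to reconstruct inflation~\cite{Mastache}, and trace identities to derive lower bounds on graviton production in bouncing cosmologies~\cite{Ageeva}.
Our estimate for modes inside the horizon is of the type used by Visser for Bogoliubov coefficients~\cite{Visser}.
We do not discuss the braneworld scenario also considered in Ref.~\cite{Bernal}, for which five-dimensional simulations find that Kaluza-Klein emission offsets the faster expansion~\cite{Hiramatsu,Seahra}.

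Section~\ref{sec:setup} defines the spectrum in the presence of a varying Planck mass, and Sec.~\ref{sec:general} derives bounds for general expansion histories.
They are applied to massless ST theories in Sec.~\ref{sec:st}, and to potentials, initial velocities and disformal couplings in Sec.~\ref{sec:beyond}.
Section~\ref{sec:conclusion} summarizes the results.

\section{PGW with a varying Planck mass}
\label{sec:setup}

Let $a$ be the scale factor in the Jordan frame, where matter is minimally coupled, and let primes denote derivatives with respect to conformal time $\tau$.
If the Ricci scalar in the action is multiplied by a function $F>0$, with $F=1$ today, the transfer function $X(\tau,k)$ of a tensor mode obeys~\cite{Pettorino,GiovanniniFrame}
\begin{equation}\label{eq:X}
 X''+\left(2\,\frac{a'}{a}+\frac{F'}{F}\right)X'+k^2X=0\,,\qquad X(0,k)=1\,,\quad X'(0,k)=0\,.
\end{equation}
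We treat matter as a perfect fluid and consider frequencies $f=k/(2\pi a_0)\gg10^{-10}$~Hz, for which neutrino free streaming is negligible~\cite{Weinberg}.

Only the Einstein-frame scale factor $b\equiv a\sqrt F$ enters Eq.~\eqref{eq:X}. We define
\begin{equation}
 N\equiv\ln b\,,\qquad \cH\equiv\frac{b'}{b}\,,\qquad q\equiv\frac{b''}{b}\,,\qquad E\equiv b'^{\,2}\,,
\end{equation}
and assume $b'>0$, so that $E$ can be regarded as a function of $b$.
The variable $u\equiv bX$ satisfies $u''+(k^2-q)\,u=0$.
For real $k>0$, its amplitude $W\equiv(u'^2+k^2u^2)^{1/2}$ evolves as
\begin{equation}\label{eq:W}
 (W^2)'=2\,q\,u\,u'\,,\qquad\text{so that}\qquad \left|(\ln W^2)'\right|\le\frac{|q|}{k}\,.
\end{equation}

Let $\tau_f$ be a time between $e^\pm$ annihilation and matter-radiation equality, and set
\begin{equation}
 \cS(k)\equiv W^2(\tau_f,k)\,.
\end{equation}
The later evolution changes $W^2$ by a negligible relative amount, of order $\cH(\tau_f)/k$.
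The oscillation average of $X'^2$ today is then $\cS/(2a_0^2)$, and the relic density is~\cite{Watanabe,Saikawa}
\begin{equation}\label{eq:Omega}
 \OGW(\tau_0,k)=\frac{\mathcal P_T(k)}{24\,a_0^4H_0^2}\;\cS(k)\,.
\end{equation}
The primordial spectrum $\mathcal P_T$ is the same in both frames.
All the dependence on the pre-BBN history is in $\cS$, which we simply call the spectrum.

We follow the background from a time $\tau_\text{in}$ at which the modes of interest are far outside the horizon.
We continue $E$ as a constant for $b\le b_\text{in}$, with $\tau=0$ at $b=0$, which imposes the frozen initial condition.
We also continue it as a constant for $b\ge b_f$, which keeps $W^2$ equal to $\cS$.
A \emph{history} is thus a positive, continuous and piecewise smooth function $E(b)$ that is constant for small and for large $b$.

If $E$ is constant everywhere, then $u=\sqrt E\,\sin(k\tau)/k$ and $\cS=E$.
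The horizon-crossing formula amounts to using $\cS\simeq E$, evaluated at $k=\cH$, for other histories too.
While $F$ is constant, one has $E=F\,a^4H^2$, with $H$ the Jordan-frame Hubble rate.
For a frozen scalar, $H=H_\text{GR}/\sqrt F$, and so $E$ has its GR value.
The enhancement of Refs.~\cite{Bernal,CTZ} arises from using $a^4H^2$ in place of $E$.

Finally, replacing $b(\tau)$ by $b(\lambda\mu\tau)/\mu$, with constants $\lambda,\mu>0$, gives the exact scaling law
\begin{equation}\label{eq:scaling}
 E(b)\to\lambda^2E(\mu b)\qquad\Longrightarrow\qquad \cS(k)\to\lambda^2\,\cS\!\left(\frac{k}{\lambda\mu}\right).
\end{equation}

\section{PGW in modified cosmological histories: general bounds}
\label{sec:general}

This section makes no use of the field equations. It applies to any theory in which tensor modes obey Eq.~\eqref{eq:X}.

\subsection{Averaged spectrum}
\label{sec:average}

We define the geometric average of the spectrum around a wave number $\kappa$ by
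\begin{equation}\label{eq:average}
 \ln\Sb(\kappa)\equiv\frac{2\kappa}{\pi}\int_0^\infty\frac{\ln\cS(k)}{k^2+\kappa^2}\,dk
 =\int_{-\infty}^{\infty}\frac{\ln\cS(\kappa\,e^{\ell})}{\pi\cosh\ell}\,d\ell\,.
\end{equation}
The weight is normalized to one, and half of it lies within a factor $2.42$ of $\kappa$.
We now show that $\Sb$ is a monotonic functional of the history.

Consider the Jost function $J(k)\equiv e^{ik\tau}(u'-iku)$, which is independent of $\tau$ for $\tau\ge\tau_f$.
It is entire in $k$, and $|J|^2=\cS$ on the real axis.
The equation for $u$ gives
\begin{equation}\label{eq:Jost}
 J(k)=b'(0)+\int_0^{\tau_f}e^{ik\tau}\,q\,u\;d\tau\,,
\end{equation}
where $q$ is bounded.
For $\text{Im}\,k\ge0$ and $t\ge0$ one has $|e^{ikt}\sin kt|\le1$.
Gronwall's inequality, applied to
$k\,u(\tau)=b'(0)\sin k\tau+\int_0^\tau\sin[k(\tau-t)]\,q\,u\,dt$,
then gives $e^{ik\tau}u=O(1/|k|)$.
Hence $J\to b'(0)>0$ as $|k|\to\infty$ in the closed upper half-plane.

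The function $J$ has no zeros there.
At the origin, $J=b'(\tau_f)>0$.
At real $k\ne0$, a zero would require $u=u'=0$.
For $\text{Im}\,k>0$, a zero would make $u\propto e^{ik\tau}$ decay at late times.
Multiplying $(b^2X')'+k^2b^2X=0$ by $X^*$ and integrating would give $\int b^2|X'|^2d\tau=k^2\int b^2|X|^2d\tau$, which is impossible for such $k$.
Therefore $\ln|J|$ is bounded and harmonic in the upper half-plane, and continuous up to the real axis, where it is even.
The Poisson formula yields
\begin{equation}\label{eq:Poisson}
 \Sb(\kappa)=J(i\kappa)^2\,.
\end{equation}

At $k=i\kappa$ the mode equation reads $(b^2X')'=\kappa^2b^2X$, so that $X$ and $X'$ are positive. The variables
\begin{equation}
 \xi\equiv\frac{\kappa X-X'}{\kappa X+X'}\,,\qquad Y\equiv e^{-\kappa\tau}\,b\,(\kappa X+X')
\end{equation}
satisfy
\begin{equation}\label{eq:Riccati}
 \frac{d\xi}{dN}=1-\xi^2-\frac{2\kappa b}{\sqrt E}\,\xi\,,\qquad \frac{d\ln Y}{dN}=\xi\,.
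\end{equation}
As $b\to0$, we have $\xi\to1$ and $Y/(\kappa b)\to1$.
As $b\to\infty$, we have $Y=e^{-\kappa\tau}(u'+\kappa u-\cH u)\to J(i\kappa)$.
Moreover $0<\xi<1$, because $X'>0$ and $d\xi/dN=1$ at $\xi=0$.

Now take two histories with $E_1\le E_2$, and compare them at equal $b$. The difference $\Delta\equiv\xi_2-\xi_1$ obeys
\begin{equation}\label{eq:Delta}
 \frac{d\Delta}{dN}+\left(\xi_1+\xi_2+\frac{2\kappa b}{\sqrt{E_2}}\right)\Delta
 =2\kappa b\,\xi_1\left(\frac1{\sqrt{E_1}}-\frac1{\sqrt{E_2}}\right)\ge0\,.
\end{equation}
The coefficient of $\Delta$ is positive and $\Delta\to0$ as $N\to-\infty$, so $\Delta\ge0$ at all times.
Since $\ln[J_2(i\kappa)/J_1(i\kappa)]=\int\Delta\,dN$, we arrive at the comparison principle
\begin{equation}\label{eq:comparison}
 \boxed{\;E_1(b)\le E_2(b)\ \text{ for all }b\qquad\Longrightarrow\qquad \Sb_1(\kappa)\le\Sb_2(\kappa)\ \text{ for all }\kappa\,.\;}
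\end{equation}
In particular, $\min E\le\Sb\le\max E$.
The average cannot be dropped from Eq.~\eqref{eq:comparison}.
A small and sudden rise of $\sqrt E$ from $1$ to $1+s$ at a time $t$ gives $\cS=1+s\sin(2kt)/(kt)+O(s^2)$, which is below $1$ at some frequencies.

The same argument gives a bound that ignores the early history.
Fix $b_1$ and let $\hat E\equiv\max_{b\ge b_1}E$.
Since $\xi<1$, we have $Y(b_1)\le\kappa b_1$.
Compare with the solution on the constant history $\hat E$ that starts at $b_1$ with $X=1$ and $X'=0$, resetting its time to zero there.
It has $\hat\xi=1$ and $\hat Y=\kappa b_1$ at $b_1$, so Eq.~\eqref{eq:Delta} gives $\xi\le\hat\xi$ and $Y\le\hat Y$ afterwards.
On a constant history $e^{-\kappa\tau}(u'+\kappa u)$ is conserved, and so $\hat Y\to\sqrt{\hat E}+\kappa b_1$. Therefore
\begin{equation}\label{eq:local}
 \sqrt{\Sb(\kappa)}\le\kappa\,b_1+\max_{b\ge b_1}\sqrt{E(b)}\qquad\text{for every }b_1>0\,.
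\end{equation}

\subsection{Spectrum at a fixed frequency}
\label{sec:pointwise}

A bound at a single frequency needs some control on how fast $E$ varies. We introduce
\begin{equation}
 \epsilon\equiv\frac{b\,b''}{b'^{\,2}}=\frac{1-3\omega_\text{eff}}{2}\,,\qquad
 \chi\equiv\sup_\tau\frac{|\epsilon|}{1-\epsilon}\,,
\end{equation}
where $\omega_\text{eff}$ is the total equation-of-state parameter in the Einstein frame.
We assume $\epsilon\le\epsilon_+$ for some $0\le\epsilon_+\le1/2$, which is possible whenever $\omega_\text{eff}\ge0$.
Then $q=\epsilon\,\cH^2$ and $\cH'=-(1-\epsilon)\,\cH^2<0$.
We split the evolution at the first zero $\tau_k$ of $u'$, which exists because $u$ is sinusoidal at late times.

\subsubsection*{Case $\boldsymbol{\tau\le\tau_k}$}

Here $X$ is positive, and it decreases because $(b^2X')'=-k^2b^2X$. We set
\begin{equation}
 z\equiv\frac{k}{\cH}\,,\qquad m\equiv-\frac{d\ln X}{dN}\,,
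\end{equation}
in terms of which
\begin{equation}\label{eq:Wm}
 u'=b'X\,(1-m)\,,\qquad W^2=E\,X^2\left[(1-m)^2+z^2\right].
\end{equation}
Thus $0\le m\le1$, with $m=1$ at $\tau_k$.
The mode equation gives $dm/dN=z^2+m^2-(1+\epsilon)\,m$, while $dz/dN=(1-\epsilon)\,z$. It follows that
\begin{equation}
 \frac{d}{dN}\left(\frac{m}{z^2}\right)=1-(3-\epsilon-m)\,\frac{m}{z^2}\le1-(2-\epsilon_+)\,\frac{m}{z^2}\,.
\end{equation}
The ratio $m/z^2$ starts from $1/3$, and therefore
\begin{equation}\label{eq:barrier}
 m\le\frac{z^2}{2-\epsilon_+}\,,\qquad\text{and in particular}\qquad \cH(\tau_k)\le\frac{k}{\sqrt{2-\epsilon_+}}\,.
\end{equation}

Next we write $u'=W\cos\psi$ and $ku=W\sin\psi$, so that
\begin{equation}\label{eq:phase}
 \psi'=k\left[1-\frac{\epsilon}{(1-m)^2+z^2}\right],\qquad W'=b''\,X\cos\psi\,.
\end{equation}
By Eq.~\eqref{eq:barrier}, the denominator is at least $(1-m)^2+\frac32m\ge\frac{15}{16}>\epsilon$.
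The phase $\psi$ thus increases from $0$ to $\pi/2$, and $X\cos\psi$ decreases from $1$ to $0$.
Consequently $d\mu_k\equiv-d(X\cos\psi)$ is a probability measure on $[0,\tau_k]$.
Integrating the second of Eqs.~\eqref{eq:phase} by parts, with $W(0)=b'(0)$, we find
\begin{equation}\label{eq:mean}
 W(\tau_k)=\int_0^{\tau_k}\sqrt E\;d\mu_k\,.
\end{equation}

\subsubsection*{Case $\boldsymbol{\tau\ge\tau_k}$}

Since $|q|\le-\chi\,\cH'$, Eq.~\eqref{eq:W} can be integrated from any time $\tau$ to give
\begin{equation}\label{eq:tail}
 \left|\ln\frac{\cS(k)}{W^2(\tau)}\right|\le\chi\,\frac{\cH(\tau)}{k}\,.
\end{equation}
Choosing $\tau=\tau_k$ and using Eqs.~\eqref{eq:barrier} and~\eqref{eq:mean}, we obtain
\begin{equation}\label{eq:hc}
 \boxed{\;\cS(k)=e^{\theta(k)}\left[\int_0^{\tau_k}\sqrt E\;d\mu_k\right]^2,\qquad
 |\theta(k)|\le\theta_0\equiv\frac{\chi}{\sqrt{2-\epsilon_+}}\,.\;}
\end{equation}
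This is the horizon-crossing formula with a controlled error.
It implies $e^{-\theta_0}\min E\le\cS\le e^{\theta_0}\max E$.
No derivative of $\epsilon$ appears, so rapid oscillations of the background, and any resonance they cause, are covered.

\section{PGW in scalar-tensor theories}
\label{sec:st}

\subsection{Background evolution}

We consider any number of scalars $\phi^I$, with Einstein-frame action~\cite{DEF}
\begin{equation}\label{eq:action}
 S=\frac{1}{16\pi G_*}\int d^4x\sqrt{-g_*}\left[R_*-2\,\sigma_{IJ}(\phi)\,g_*^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J-4V(\phi)\right]
 +S_\text{m}\!\left[\psi_\text{m},\,A_C^2(\phi)\,g_{*\mu\nu}\right].
\end{equation}
The metric $\sigma_{IJ}$ is positive definite, and $A_C>0$ is an arbitrary smooth function, normalized to $1$ today.
Then $F=A_C^{-2}$ and $a=A_C\,b$.
By GR we mean the theory with $A_C\equiv1$, no scalars, and the same $G_*$.

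The plasma evolves adiabatically in the Jordan frame, so its density $\rho$ and pressure $p=\omega\rho$ are functions of $a$ that do not depend on the theory of gravity.
We describe it by
\begin{equation}
 \cR(a)\equiv\frac{8\pi G_*}{3}\,\rho\,a^4\,,\qquad
 \Sigma(a)\equiv4\pi G_*\,(\rho-p)\,a^4=\frac32\,(1-\omega)\,\cR\,,
\end{equation}
where $d\ln\cR/d\ln a=1-3\omega$.
We take $\omega(a)$ smooth, with $0\le\omega_\text{min}\le\omega\le1/3$.
We set $\omega=1/3$ for $a\le a_\text{in}$ and for $a\ge a_\text{out}$, and take $\omega<1/3$ just above $a_\text{in}$.
Here $a_\text{in}$ corresponds to the initial temperature, and $a_\text{out}\le a(\tau_f)$ to the end of $e^\pm$ annihilation.
The function $\cR$ then increases from a value $\cR_-$ to a value $\cR_+$, and
\begin{equation}\label{eq:Sigmarange}
 \cR\le\Sigma\le c\,\cR\,,\qquad \min\Sigma=\cR_-\,,\qquad \Sigma_+\equiv\max\Sigma\le c\,\cR_+\,,
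\end{equation}
with $c\equiv\frac32(1-\omega_\text{min})$.
In GR the history is $E=\cR(b)$, and the spectrum $\cS_\text{GR}$ tends to the plateau $\cR_-$ at high frequencies.

In terms of $K\equiv\frac13b^2\sigma_{IJ}\phi'^I\phi'^J$ and $U\equiv\frac23b^4V$, the two Friedmann equations read
\begin{align}
 E&=\cR+K+U\,,\label{eq:F1}\\
 b\,b''&=\tfrac12(1-3\omega)\,\cR-K+2U\,.\label{eq:F2}
\end{align}
The kinetic energy cancels in their sum, which is the familiar equation sourced by $\rho-p$:
\begin{equation}\label{eq:key}
 \frac{d(b^2E)}{d(b^2)}=E+b\,b''=\Sigma(a)+3U\,.
\end{equation}

For the rest of this section we take $V=0$ and let the fields start at rest, as in Ref.~\cite{Bernal}.
Then $E=\cR_-$ until $a=a_\text{in}$, and for $b\le b_f$ Eq.~\eqref{eq:key} integrates to
\begin{equation}\label{eq:Eaverage}
 E(b)=\frac1{b^2}\int_0^{b}\Sigma\big(a(\tilde b)\big)\;2\tilde b\,d\tilde b\,.
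\end{equation}
The coupling function enters only through $a(b)$, which need not be monotonic.
It determines how long the Universe spends at each temperature, but $E$ is always an average of values of $\Sigma$.
Together with $E\ge\cR$ and $\epsilon=\Sigma/E-1$, this gives
\begin{equation}\label{eq:Ebounds}
 \cR_-\le E\le\Sigma_+\,,\qquad \frac{\cR_-}{\Sigma_+}-1\le\epsilon\le c-1\le\frac12\,.
\end{equation}

\subsection{Bounds on the spectrum}

Equations~\eqref{eq:comparison}, \eqref{eq:hc} and~\eqref{eq:Ebounds} give our main result.
For every coupling function, every number of fields and all $\kappa,k>0$,
\begin{gather}
 \boxed{\;\cR_-\le\Sb(\kappa)\le\Sigma_+\,,\;}\label{eq:mainav}\\[4pt]
 \boxed{\;e^{-\theta_0}\,\cR_-\le\cS(k)\le e^{\theta_0}\,\Sigma_+\,,\;}\label{eq:mainpt}
\end{gather}
where one can take
\begin{equation}
 \theta_0=\frac{\chi}{\sqrt{3-c}}\,,\qquad
 \chi\le\max\left\{\frac{c-1}{2-c}\,,\;\frac{\Sigma_+-\cR_-}{2\Sigma_+-\cR_-}\right\}.
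\end{equation}
Only the thermodynamics of the plasma appears in these limits.

For the SM, $\cR\propto g_\rho\,g_s^{-4/3}$, where $g_\rho$ and $g_s$ count the degrees of freedom in energy and entropy.
We use the following conservatively rounded values from the published equation of state~\cite{Saikawa,Borsanyi}:
\begin{equation}\label{eq:SM}
 \omega_\text{min}\ge0.2\,,\qquad \frac{\cR_+}{\cR_-}\le2.6\,.
\end{equation}
The second follows from $g_s\le106.75$ at high temperatures, and $g_\rho\simeq3.38$, $g_s\simeq3.93$ at low temperatures.
They give $c\le1.2$, $\Sigma_+\le3.12\,\cR_-$, $\chi\le0.405$ and $\theta_0\le0.302$. Therefore
\begin{equation}\label{eq:numbers}
 1\le\frac{\Sb(\kappa)}{\cR_-}\le3.12\,,\qquad 0.73\le\frac{\cS(k)}{\cR_-}\le4.3\,.
\end{equation}
For a scale-invariant spectrum $\mathcal P_T=2.1\times10^{-9}\,r$ and a present radiation density $\Omega_rh^2=4.18\times10^{-5}$, the upper limit $e^{\theta_0}c\,\cR_+$ becomes
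\begin{equation}
 \OGW h^2\le4.2\times10^{-16}\left(\frac{r}{0.07}\right).
\end{equation}
Knowing the size of the conformal factor gives more detailed information, which we discuss in two frequency ranges.

\subsubsection*{Intermediate frequencies}

Suppose that $A_-\le A_C\le A_+$ along the trajectory.
Since $\cR$ is nondecreasing, Eqs.~\eqref{eq:Sigmarange}, \eqref{eq:F1} and~\eqref{eq:Eaverage} give
\begin{equation}
 \cR(A_-b)\le E(b)\le c\,\cR(A_+b)\,.
\end{equation}
This also holds for $b>b_f$, where $E$ is constant and not smaller than $\cR_+$.
Both limits are rescaled copies of the GR history, so Eqs.~\eqref{eq:scaling} and~\eqref{eq:comparison} yield
\begin{equation}\label{eq:shift}
 \boxed{\;\Sb_\text{GR}\!\left(\frac{\kappa}{A_-}\right)\le\Sb(\kappa)\le c\;\Sb_\text{GR}\!\left(\frac{\kappa}{\sqrt c\,A_+}\right).\;}
\end{equation}
The conformal factor appears only in the argument of the spectrum.
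If $A_C\ge1$, as in the model of Ref.~\cite{Bernal}, the electroweak and QCD steps can move to higher frequencies by a factor of up to about $A_+$.
The averaged spectrum exceeds the shifted GR one by at most $20\%$.

\subsubsection*{High frequencies}

Let $\tau_1$ be the first time at which the temperature falls to some value $T_1$.
Suppose that $\Sigma\le(1+\delta)\,\cR_-$ for $T\ge T_1$, with $\delta\le0.2$.
Up to $\tau_1$ we then have $\cR_-\le E\le(1+\delta)\,\cR_-$ and $|\epsilon|\le\delta$.
Applying Eq.~\eqref{eq:hc} to the history truncated at $\tau_1$ gives
\begin{equation}
 \left|\ln\frac{W^2(\tau_1)}{\cR_-}\right|\le\ln(1+\delta)+\frac{\delta}{(1-\delta)\sqrt{2-\delta}}\le2\delta\,.
\end{equation}
The remaining evolution is controlled by Eq.~\eqref{eq:tail}.
Here $\cH(\tau_1)=A_C\sqrt E/a\le\sqrt{1+\delta}\,A_C(\tau_1)\,k_1$, with $k_1$ the mode that crosses the horizon at $T_1$ in GR. Hence
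\begin{equation}\label{eq:high}
 \left|\ln\frac{\cS(k)}{\cR_-}\right|\le2\delta+\chi\sqrt{1+\delta}\;A_C(\tau_1)\,\frac{k_1}{k}\,.
\end{equation}
Above $T_1=1$~TeV the SM has $100\le g_s\le106.75$ and $1-3\omega\le0.01$, so that $\delta\le0.03$.
The mode $k_1$ has frequency $2.65\times10^{-5}$~Hz~\cite{Saikawa}, and so
\begin{equation}\label{eq:highnum}
 \left|\ln\frac{\cS}{\cR_-}\right|\le0.06+1.1\times10^{-5}\,A_C(\tau_1)\,\frac{\text{Hz}}{f}\,.
\end{equation}

The two benchmarks of Ref.~\cite{Bernal} start with $A_C^2=55$ and $148$.
The three conformal benchmarks at rest in Table~2 of Ref.~\cite{CTZ} start with $A_C^2\simeq4\times10^2$, $1.3\times10^3$ and $6\times10^3$.
In the background solutions given there, $A_C$ does not grow before $T=1$~TeV.
Equation~\eqref{eq:highnum} then places all five spectra within $8\%$ of the GR plateau for $f\ge0.1$~Hz, instead of above it by these factors.
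Conversely, an excess of $20\%$ over the plateau at $0.1$~Hz would require $A_C>10^3$ at $T=1$~TeV.

\subsection{Optimality of the bounds}
\label{sec:optimal}

We now show that Eq.~\eqref{eq:mainav} cannot be improved.
More generally, choose any scale factors $a_\text{in}<a_1<\dots<a_n$.
We construct a single-field theory whose spectrum has successive plateaus of heights $\Sigma(a_1),\dots,\Sigma(a_n)$, as wide and as accurate as desired.

The idea is to hold the Jordan-frame temperature fixed while $b$ grows.
This is the surfing solution that Erickcek, Barnaby, Burrage and Huang found for exponential couplings~\cite{Erickcek}.
Here we design the coupling so that it occurs at prescribed temperatures.
With $\sigma_{11}=1$ and $\alpha\equiv d\ln A_C/d\phi$, the scalar equation is
\begin{equation}\label{eq:scalar}
 (b^2\phi')'=-\tfrac32\,\alpha\,(1-3\omega)\,\cR\,.
\end{equation}
Let $x\equiv\ln a$, so that $dx/dN=1+\alpha\,d\phi/dN$.
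Since $b^2K=(b^2\phi')^2/3$, Eq.~\eqref{eq:scalar} is equivalent, wherever $\phi'\ne0$, to
\begin{equation}\label{eq:K}
 \frac{dK}{dN}+2K=(1-3\omega)\,\cR\left(1-\frac{dx}{dN}\right).
\end{equation}

Take $\alpha$ to be a positive constant near the initial value of the field.
Shortly after $a=a_\text{in}$, the solution starting at rest has $\phi'<0$, $K>0$, $0<dx/dN<1$ and $a<a_1$.
From that point on, continue $x(N)$ as a smooth function with $0\le dx/dN\le1$.
Choose it to stay at each value $\ln a_j$ for $L$ $e$-folds, and to have $dx/dN=1$ at late times.
Define $K$ by Eq.~\eqref{eq:K}. The source is nonnegative, so $K$ remains positive. Then set
\begin{equation}
 b'=\sqrt{\cR+K}\,,\qquad \frac{d\phi}{dN}=-\sqrt{\frac{3K}{\cR+K}}\,,\qquad \ln A_C\big(\phi(N)\big)=x(N)-N\,.
\end{equation}
As $\phi(N)$ is strictly monotonic, this defines a smooth function $A_C(\phi)$ that continues the initial exponential.
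It is constant at the end of the trajectory, and a rescaling of $b$ sets that constant to $1$.
Equations~\eqref{eq:F1} and~\eqref{eq:scalar} hold by construction, and they imply Eq.~\eqref{eq:F2}.
At late times the theory is GR with a decoupled scalar whose energy redshifts faster than radiation.

It remains to compute the spectrum.
On the $j$-th plateau, Eq.~\eqref{eq:key} gives $E-\Sigma_j\propto b^{-2}$, with $\Sigma_j\equiv\Sigma(a_j)$.
Consider a mode for which $N_k\equiv\ln(\sqrt{\Sigma_j}/k)$ lies on this plateau, at least $2M$ $e$-folds from both ends, with $M$ large.
By Eq.~\eqref{eq:Ebounds}, $z/e^{N-N_k}$ is bounded above and below, and the constants in the following estimates depend only on the plasma.
In the window $|N-N_k|\le M$, both $E/\Sigma_j-1$ and $\epsilon$ are $O(e^{-2M})$.
\begin{itemize}
\item At the start of the window, Eq.~\eqref{eq:barrier} shows that $z^2$, $m$ and $\ln X=-\int m\,dN$ are $O(e^{-2M})$.
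Equation~\eqref{eq:Wm} then gives $W^2=\Sigma_j\,[1+O(e^{-2M})]$.
\item Across the window, Eq.~\eqref{eq:W} bounds the change of $\ln W^2$ by $O(e^{-2M})$ times the value of $\cH/k$ at its start, that is, by $O(e^{-M})$.
\item After the window, Eq.~\eqref{eq:tail} bounds the remaining change by $O(e^{-M})$.
\end{itemize}
We conclude that
\begin{equation}\label{eq:plateau}
 \cS(k)=\Sigma(a_j)\left[1+O(e^{-M})\right]
\end{equation}
on a band of width $L-4M$ in $\ln k$.

Outside this band, $\ln\cS$ is uniformly bounded by Eq.~\eqref{eq:mainpt}.
Hence $\Sb$ at the center of the band tends to $\Sigma(a_j)$ as $L=8M\to\infty$.
Since $\Sigma$ is continuous, every value between $\cR_-$ and $\Sigma_+$ is approached, and both limits in Eq.~\eqref{eq:mainav} are optimal.
The same construction shows that those in Eq.~\eqref{eq:mainpt} are within a factor $e^{\theta_0}<1.36$ of the best possible ones.
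The conformal factor drops by $e^L$ across each plateau, so it determines the width of the plateau, while the plasma determines its height.

\section{PGW with potentials, initial velocities and disformal couplings}
\label{sec:beyond}

We finally allow a potential $V\ge0$ and arbitrary initial velocities.
We also allow matter to couple to $A_C^2\,g_{*\mu\nu}+B(\phi)\,\partial_\mu\phi\,\partial_\nu\phi$, with $B\ge0$, keeping the kinetic terms of Eq.~\eqref{eq:action}.
The Einstein-frame density and pressure are then $\gamma A_C^4\,\rho$ and $A_C^4\,p/\gamma$, where~\cite{CTZ}
\begin{equation}
 \gamma\equiv\left(1-\frac{B\,\phi'^{\,2}}{A_C^2\,b^2}\right)^{-1/2}\ge1\,.
\end{equation}
The tensor equation in the Einstein frame is still $X''+2\cH X'+k^2X=0$, with $\tau$ the conformal time of that frame.
We assume that $\gamma\to1$ before BBN.
Equations~\eqref{eq:F1} and~\eqref{eq:key} become
\begin{equation}
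 E=\gamma\,\cR+K+U\,,\qquad
 \frac{d(b^2E)}{d(b^2)}=\frac32\left(\gamma-\frac\omega\gamma\right)\cR+3U\,.
\end{equation}
Let $\Sigma_\text{max}$ be the largest value of the last right-hand side between $\tau_\text{in}$ and $\tau_f$, and let $Q\equiv b_\text{in}^2\max\{E_\text{in}-\Sigma_\text{max},\,0\}$.
Integration gives $\cR_-\le E\le\Sigma_\text{max}+Q/b^2$ for $b\le b_f$.
We use Eq.~\eqref{eq:comparison} for the lower limit, and for the upper one if $Q=0$.
If $Q>0$, we use Eq.~\eqref{eq:local} with $b_1=Q^{1/4}/\sqrt\kappa$. The result is
\begin{equation}\label{eq:general}
 \boxed{\;\cR_-\le\Sb(\kappa)\le\left[\sqrt{\Sigma_\text{max}}+2\,Q^{1/4}\sqrt\kappa\,\right]^2\;}
\end{equation}
for $\kappa\ge\sqrt Q/b_f^2$, a condition that only ensures $b_1\le b_f$.
It holds even if the expansion accelerates for a while.
None of these theories can push the averaged spectrum below the GR plateau, and there are three ways to push it far above.

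\subsubsection*{Case $\boldsymbol{V>0}$}
For a conformal coupling and fields starting at rest, $Q=0$ and
\begin{equation}
 \frac{\Sb}{\cR_-}\le2.6\left(1.2+3\max\frac{U}{\cR}\right).
\end{equation}
An enhancement by $55$ requires the potential energy to exceed six times the plasma energy at some time.

\subsubsection*{Case $\boldsymbol{B>0}$}
For $V=0$ and $Q=0$, we find $\Sb/\cR_-\le3.9\,\max\gamma$.
The enhancement is at most linear in $\gamma$, whereas the squared Jordan-frame Hubble rate used in Ref.~\cite{CTZ} carries a factor $\gamma^3A_C^2$.

\subsubsection*{Case $\boldsymbol{Q>0}$}
A large initial kinetic energy allows the bound to grow as $4\sqrt Q\,\kappa$.
This is the known linear rise due to kination~\cite{GiovanniniKin}.
For $E=Q/b^2$ one has $X=J_0(k\tau)$ and $W^2\to4\sqrt Q\,k/\pi$, so Eq.~\eqref{eq:general} has the right slope and exceeds the exact amplitude by a factor $\pi$.

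\section{Summary and conclusions}
\label{sec:conclusion}

We have bounded the PGW spectrum of ST cosmologies without choosing a coupling function and without using the horizon-crossing approximation.
In Sec.~\ref{sec:general} we showed that the averaged spectrum is monotonic in the Einstein-frame expansion history, and we bounded the error of the horizon-crossing formula.
In Sec.~\ref{sec:st} we found that, for massless scalars starting at rest, the averaged spectrum lies in the interval $[\cR_-,\Sigma_+]$, and that no smaller interval has this property.
At any single frequency the spectrum is at most $4.3$ times the GR plateau.

The large enhancements obtained for these theories in Refs.~\cite{Bernal,CTZ} are therefore absent.
The faster Jordan-frame expansion is real, and its effect on dark matter freeze-out is unchanged.
Its imprint on PGW is a displacement of the SM steps, or their stretching into plateaus, with an amplitude of order one.
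A much larger signal needs one of the ingredients of Sec.~\ref{sec:beyond}, or physics outside our assumptions.

These assumptions are homogeneous scalars, linear tensor modes, and an adiabatic perfect fluid.
Entropy production, gravitational waves sourced by scalar fluctuations, and the Dirac-Born-Infeld kinetic terms of D-brane models~\cite{CTZ,CTZ2} are not covered.
The numerical constants rely on the SM equation of state, and for other particle contents they follow in the same way from $\Sigma(a)$.
We have not determined the optimal constant at a single frequency, which lies between $\Sigma_+$ and $1.36\,\Sigma_+$.
The comparison principle and the error bound need only Eq.~\eqref{eq:X} and the stated conditions on $b$, so they can be applied to other modified cosmologies as well.

\end{document}
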